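\documentclass[nosumlimits,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\allowdisplaybreaks

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\cotimes}{\mathbin{\square}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Hker}{\mathrm{Hker}}
\newcommand{\Bell}{\mathrm{Bell}}
\newcommand{\Sch}{\mathrm{Sch}}
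\newcommand{\RR}{\mathbb{R}}
\newcommand{\Co}{\mathrm{Comon_{coc}}}
\newcommand{\Hc}{\mathrm{Hopf_{coc}}}

\begin{document}

\title[Semi-abelian condition in tensor categories]{Semi-abelian condition for Hopf algebras in symmetric tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cocommutative color Hopf algebras are known to form a semi-abelian category under some restrictions on the grading group and on the field, and this was recently extended to abelian symmetric monoidal categories satisfying faithful (co)flatness hypotheses. We prove faithful (co)flatness, Newman's correspondence and the semi-abelian condition for cocommutative Hopf algebras in the ind-completion of every symmetric tensor category of moderate growth, over any field. More generally, it suffices that the length of $V^{\ot n}$ is $n^{o(n)}$ for every object $V$. This bound is optimal: in the Delannoy category, where the lengths are $n^{O(n)}$, cocommutative Hopf algebras do not form a regular category, and those which are also commutative do not form an abelian category. In particular, the semi-abelian condition does not hold in every abelian symmetric monoidal category.
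\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Semi-abelian categories, defined by G. Janelidze, L. M\'arki and W. Tholen in \cite{JMT}, are a setting in which the homological algebra of groups and of Lie algebras can be developed at once. Cocommutative Hopf algebras over a field $\Bbbk$ form such a category. This was proved in \cite{GKV} in characteristic $0$ and in \cite{GSV} in general, by means of a theorem of K. Newman \cite{New}, and it extends the result of M. Takeuchi \cite{Tak72} that commutative and cocommutative Hopf algebras form an abelian category. For the dual statement on commutative Hopf algebras see \cite{For}. A. Sciandra \cite{Sci} replaced vector spaces by $G$-graded vector spaces with a commutation factor, for $G$ a finitely generated abelian group and $\mathrm{char}\,\Bbbk\neq2$, through a reduction to the work of A. Masuoka \cite{Mas} on super Hopf algebras. The most general result we know is due to A. Sciandra and Z. Zuo \cite{SZ}. For an abelian symmetric monoidal category $\Mm$ with exact tensor product, they show that the category $\Hc(\Mm)$ of cocommutative Hopf monoids is semi-abelian if it has binary coproducts and if $\Mm$ satisfies a faithful flatness and a faithful coflatness condition. One is then led to ask when conditions of this kind hold, and whether the conclusion is true without them.

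We study both questions for $\Mm=\Ind\Cc$, where $\Cc$ is a symmetric tensor category over an arbitrary field. Let $\ell$ denote the length of an object, and suppose that
\begin{equation}\label{growth}
\liminf_{n\to\infty}\frac{\log\ell(V^{\ot n})}{n\log n}=0\qquad\text{for every nonzero $V$ in $\Cc$.}
\end{equation}
We prove that every cocommutative Hopf algebra in $\Ind\Cc$ is faithfully flat over its Hopf subalgebras and faithfully coflat over its quotient module coalgebras, that Newman's correspondence holds, and that $\Hc(\Ind\Cc)$ is semi-abelian (Theorem \ref{main}). Every category of moderate growth satisfies \eqref{growth}. Thus the theorem covers color Hopf algebras for all $G$ and $\Bbbk$, but also the Verlinde categories $\mathrm{Ver}_{p^n}$ of \cite{BEO}, which in general have no fiber functor to super vector spaces. The proof uses no fiber functor and no structure theory of tensor categories.

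On the other hand, we prove that $\Hc(\Ind\Dd)$ is not even regular when $\Dd$ is the Delannoy category of N. Harman, A. Snowden and N. Snyder \cite{HSS}, over any field (Theorem \ref{delannoy}), and that Takeuchi's theorem fails there too (Proposition \ref{takeuchi}). Hence the theorem of \cite{SZ} is false without additional hypotheses, even for semisimple categories. In $\Dd$ the ratio in \eqref{growth} is bounded for every $V$, so the threshold \eqref{growth} is sharp.

Both results depend on the commutative algebras in $\Cc$, more precisely on whether their idempotent ideals are direct factors. K. Coulembier and A. Sherman \cite{CS} studied the closely related question of whether a semisimple commutative algebra is a product of simple ones. They answered it positively, also for ind-algebras, when $\Cc$ has a suitable fiber functor, and gave a counterexample of superexponential growth. We obtain the property we need from \eqref{growth} alone, by counting set partitions. The passage from faithful flatness to Newman's correspondence follows Takeuchi's method of relative Hopf modules \cite{Tak79}, and the last steps towards the semi-abelian condition follow the pattern of \cite{GSV,Sci,SZ}.

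The paper is arranged as follows. Sections \ref{prel} and \ref{lim} fix the notation and recall limits, coproducts and protomodularity. In Section \ref{char} we introduce a condition on the coalgebras of $\Mm$, the existence of characteristic functions, and we derive it from \eqref{growth}. In Section \ref{reg} we show that it implies faithful (co)flatness, Newman's correspondence and regularity. Section \ref{semi} contains the main theorem and some consequences, and Section \ref{counter} contains the counterexample.

\section{Preliminaries}\label{prel}

\subsection{Monoidal categories}
Throughout, $(\Mm,\ot,\one)$ is a Grothendieck category with a symmetric monoidal structure such that every functor $V\ot-$ is exact and preserves direct sums. A morphism is called \emph{injective} or \emph{surjective} if it is a monomorphism or an epimorphism in $\Mm$. A \emph{coalgebra} is always a cocommutative comonoid in $\Mm$ and a \emph{Hopf algebra} is always a cocommutative Hopf monoid. They form the categories $\Co(\Mm)$ and $\Hc(\Mm)$. We denote the structure maps by $m,u,\Delta,\epsilon,S$, we recall that $S^2=\Id$, and we put $K^+=\ker(\epsilon_K)$. Formulas with elements, in Sweedler notation, abbreviate identities between morphisms, the symmetry being inserted wherever two symbols are exchanged.

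By cocommutativity we identify left and right comodules over a coalgebra $C$. They form an abelian category with exact forgetful functor to $\Mm$. The cotensor product $N\cotimes_CL$ is the kernel of $\rho_N\ot\Id-\Id\ot\rho_L:N\ot L\to N\ot C\ot L$. It is left exact and associative, and $N\cotimes_CC\cong N$. We say that $L$ is \emph{faithfully coflat} if $-\cotimes_CL$ is exact and faithful. We will use the fundamental theorem of Hopf modules (see \cite{BD}): every right Hopf module over a Hopf monoid $K$ in $\Mm$ is isomorphic to $V\ot K$ for some object $V$.

A \emph{symmetric tensor category} over a field $\Bbbk$ is an essentially small $\Bbbk$-linear abelian rigid symmetric monoidal category $\Cc$, with objects of finite length, finite-dimensional morphism spaces and $\mathrm{End}(\one)=\Bbbk$. Its tensor product is exact, $\one$ is simple, and a tensor product of nonzero objects is nonzero \cite[Chapter 4]{EGNO}. The category $\Ind\Cc$ satisfies our assumptions on $\Mm$, and each of its objects is the directed union of its subobjects in $\Cc$. Duality exchanges the coalgebras in $\Cc$ with the commutative algebras in $\Cc$. An algebra is \emph{simple} if it has exactly two ideals. One says that $\Cc$ has \emph{moderate growth} if $\ell(V^{\ot n})$ grows at most exponentially for each $V$.

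\subsection{Semi-abelian categories}
A finitely complete category is \emph{regular} if every morphism is a regular epimorphism followed by a monomorphism and regular epimorphisms are stable under pullback. In that case regular epimorphisms are closed under composition. A regular category is \emph{exact} if its equivalence relations are kernel pairs. A category is \emph{semi-abelian} if it is pointed, exact and protomodular and has binary coproducts. We refer to \cite{BB} for these notions.

\section{Limits, coproducts and protomodularity}\label{lim}

The facts in this section are known, see \cite[Section 4]{Sci} and \cite[Section 3]{SZ}. The category $\Co(\Mm)$ is finitely complete: $\one$ is terminal, $\ot$ is the product, and the pullback of $C'\to C\leftarrow C''$ is $C'\cotimes_CC''$. A coequalizer in $\Mm$ of two coalgebra maps is also their coequalizer in $\Co(\Mm)$.

For coalgebras $C$ and $T$, let $C(T)$ be the set of coalgebra maps $T\to C$, which we call \emph{points} of $C$. Two subcoalgebras of $C$ with the same points for all $T$ are equal. Given a coalgebra map $f:C'\to C$ and a subcoalgebra $D\subseteq C$, we write
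\[
f^*D:=C'\cotimes_CD\subseteq C'.
\]
This is the subcoalgebra whose points are those sent into $D$ by $f$. The symbol $f^{-1}$ is reserved for preimages in $\Mm$.

Hopf algebras are the internal groups in $\Co(\Mm)$. So $A(T)$ is a group under convolution for every Hopf algebra $A$, and a subcoalgebra of $A$ whose points form subgroups is a Hopf subalgebra. The category $\Hc(\Mm)$ has zero object $\one$ and finite limits computed in $\Co(\Mm)$, and it is protomodular by \cite[Proposition 3.24]{BG}. The kernel of $f:A\to B$ is $\Hker(f)=f^*\one$. Since $\ot$ is exact, the image of $f$ in $\Mm$ is a Hopf subalgebra of $B$.

Finally, $\Hc(\Mm)$ has binary coproducts. Indeed, let $P$ be the coproduct of $A$ and $B$ as algebras, a quotient of the tensor algebra of $A\oplus B$. Its universal property makes $P$ the coproduct of $A$ and $B$ as cocommutative bialgebras, and extends the two antipodes to an algebra map $S:P\to P^{\mathrm{op}}$. Each multiplication map $w:(A\ot B)^{\ot n}\to P$ is a convolution product of $2n$ points which factor through $A$ or $B$, and $S\circ w$ is the product of their inverses in the opposite order. Hence $(S*\Id)\circ w=u\epsilon=(\Id*S)\circ w$. The maps $w$ are jointly surjective, so $S$ is an antipode.

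\section{Characteristic functions of subcoalgebras}\label{char}

Let $D$ be a subcoalgebra of $C$ and let $N$ be a $C$-comodule. Using the iterated coaction, we define the subcomodules
\[
\Gamma_D^nN:=\ker\big(N\to N\ot(C/D)^{\ot n}\big),\qquad\Gamma_DN:=\bigcup_{n\geq0}\Gamma^n_DN.
\]
For $N=C$ these are the usual wedge powers of $D$. We have
\begin{equation}\label{layers}
\Gamma^0_DN=0,\qquad\Gamma_D^1N\cong N\cotimes_CD,\qquad\Gamma_D^{n+1}N/\Gamma^n_DN=\Gamma^1_D(N/\Gamma_D^nN).
\end{equation}
The last equality holds since the map defining $\Gamma_D^nN$ is colinear for the coaction on the factor $N$. In particular $\Gamma^1_DN=0$ implies $\Gamma_DN=0$.

The convolution ring $\Hom(C,\one)$ is commutative. An element $e$ acts on every comodule $N$ by the natural endomorphism $e_N=(\Id\ot e)\rho_N$, and $e=\epsilon\circ e_C$.

\begin{defn}
A \emph{characteristic function} of $D\subseteq C$ is an idempotent $e\in\Hom(C,\one)$ such that $\im(e_C)=\Gamma_DC$. We say that $\Mm$ \emph{has characteristic functions} if every subcoalgebra of every coalgebra has one.
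\end{defn}

A characteristic function is unique, since commuting idempotents with the same image are equal.

\begin{lem}\label{natural}
Let $e$ be the characteristic function of $D\subseteq C$.
\begin{enumerate}
\item For every $C$-comodule $N$ we have $\im(e_N)=\Gamma_DN$.
\item For every coalgebra map $f:C'\to C$, the characteristic function of $f^*D$ is $e\circ f$. In particular $e$ restricts to $\epsilon$ on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
The coaction $\rho:N\to N\ot C$ is injective, and it is colinear for the coaction on the factor $C$. The functors $\Gamma^n_D$ and $N\mapsto\im(e_N)=\ker(\Id-e_N)$ are left exact and commute with tensoring by an object. Hence $\Gamma^n_DN=\rho^{-1}(N\ot\Gamma^n_DC)$ and $\im(e_N)=\rho^{-1}(N\ot\im(e_C))$, and (1) follows by taking the union over $n$.

For a $C'$-comodule $N$ we have $N\cotimes_{C'}f^*D=N\cotimes_CD$. By \eqref{layers} and induction, $\Gamma^n_{f^*D}N=\Gamma^n_DN$ for all $n$. Now (2) is (1) applied to $N=C'$.
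\end{proof}

\begin{lem}\label{support}
Assume that $\Mm$ has characteristic functions. Let $C\to Q$ be a surjective coalgebra map and let $N$ be a $Q$-comodule. If $N\cotimes_QC=0$, then $N=0$.
\end{lem}

\begin{proof}
Let $e$ be the characteristic function of the subcoalgebra $D=\Delta(Q)$ of $Q\ot Q$. For a $Q$-comodule $L$, the object $N\ot L$ is a $Q\ot Q$-comodule. The subobject $\Gamma^1_D(N\ot L)$ is the equalizer of its two $Q$-coactions, that is, $N\cotimes_QL$. Thus $\Gamma_D(N\ot C)=0$. By Lemma \ref{natural}, $e$ acts as zero on $N\ot C$, hence on its quotient $N\ot Q$. Therefore $N\cong\Gamma_D^1(N\ot Q)=0$.
\end{proof}

\subsection{The case of symmetric tensor categories}
Let $\Cc$ be a symmetric tensor category. For an ideal $I$ of a commutative algebra $R$ in $\Cc$, the annihilator $\Ann(I)$ is the kernel of the map $R\to I\ot I^*$ adjoint to the multiplication. We say that $\Cc$ has the \emph{Nakayama property} if
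\[
I^2=I\quad\Longrightarrow\quad R=I+\Ann(I)
\]
for all such $R$ and $I$. When $R=I+\Ann(I)$, the intersection $I\cap\Ann(I)$ is annihilated by $R$, so $R=I\times\Ann(I)$.

\begin{prop}\label{nakchar}
If $\Cc$ has the Nakayama property, then $\Ind\Cc$ has characteristic functions.
\end{prop}

\begin{proof}
Let $D\subseteq C$ be coalgebras and suppose first that $C$ is in $\Cc$. Put $R=C^*$ and let $\mathfrak a=D^\perp$. Then $\Gamma^n_DC=(\mathfrak a^n)^\perp$. By finite length the powers of $\mathfrak a$ stabilize at an ideal $I=I^2$. Let $e\in\Hom(\one,R)=\Hom(C,\one)$ be the unit of the factor $\Ann(I)$. Then $\im(e_C)=I^\perp=\Gamma_DC$.

In general, $C$ is the directed union of its subcoalgebras $C_\alpha$ which lie in $\Cc$. To see this, take $V\subseteq C$ in $\Cc$. By exactness of $\ot$ and finite length, there is a smallest $V'\subseteq C$ with $\Delta(V)\subseteq V'\ot C$, and it lies in $\Cc$. The counit gives $V\subseteq V'$. Coassociativity gives $\Delta(V)\subseteq\Delta^{-1}(V'\ot C)\ot C$, so $\Delta(V')\subseteq V'\ot C$ by minimality. By cocommutativity $\Delta(V')\subseteq(V'\ot C)\cap(C\ot V')=V'\ot V'$.

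The characteristic functions of the subcoalgebras $D\cap C_\alpha\subseteq C_\alpha$ are compatible by Lemma \ref{natural}(2). They define an idempotent $e\in\Hom(C,\one)$ with $\im(e_C)=\bigcup_\alpha\Gamma_DC_\alpha=\Gamma_DC$.
\end{proof}

Let $\Bell(n)$ be the number of partitions of the set $\{1,\dots,n\}$. The next proof can be read geometrically: a scheme with many points has many strata in its powers, while in a scheme with a bounded number of points open subsets are closed.

\begin{prop}\label{bell}
Let $R$ be a commutative algebra in $\Cc$ such that $\ell(R^{\ot n})<\Bell(n)$ for some $n\geq1$. Then $R=I+\Ann(I)$ for every ideal $I=I^2$. In particular, \eqref{growth} implies the Nakayama property.
\end{prop}

\begin{proof}
The powers of the ideal $\ker(m:R\ot R\to R)$ stabilize at an idempotent ideal $J$, which is invariant under the symmetry. For $a\neq b$, let $J_{ab}$ be the ideal of $R^{\ot r}$ generated by $J$ placed in the factors $a$ and $b$. Put $U_r=\prod_{a<b}J_{ab}\subseteq R^{\ot r}$, so that $U_0=\one$ and $U_1=R$.

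We first show that $U_n=0$. If not, then $U_r\neq0$ for all $r\leq n$, since $U_n\subseteq U_r\ot R^{\ot(n-r)}$. For a partition $\sigma$ of $\{1,\dots,n\}$ with $r$ blocks, let $m_\sigma:R^{\ot n}\to R^{\ot r}$ be the surjective algebra map which multiplies the factors in each block. Let $U_\sigma\subseteq R^{\ot n}$ be the product of the $J_{ab}$ with $a$ and $b$ in different blocks. The map $m_\sigma$ kills $J_{ab}$ if $a$ and $b$ are in the same block, and otherwise maps it onto the ideal $J_{a'b'}$ indexed by their blocks. As these ideals are idempotent, $m_\sigma(U_\sigma)=U_r\neq0$. Also, $m_\sigma(U_\tau)=0$ unless $\sigma$ refines $\tau$. List the partitions as $\sigma_1,\sigma_2,\dots$ so that the number of blocks does not increase. Then $m_{\sigma_j}$ kills $U_{\sigma_i}$ for $i<j$ but not for $i=j$. The sums $U_{\sigma_1}+\dots+U_{\sigma_j}$ thus form a strictly increasing chain of $\Bell(n)$ nonzero subobjects of $R^{\ot n}$, against the hypothesis.

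Now let $I=I^2$ and consider the ideals $V_r=U_r\cdot I^{\ot r}$ of $R^{\ot r}$. Since $V_0=\one$ and $V_n=0$, there is an $r$ with $V_r\neq0$ and $V_{r+1}=0$. The ideal
\[
\mathfrak b=(V_r\ot R)\cdot\prod_{a=1}^rJ_{a,r+1}\subseteq R^{\ot(r+1)}
\]
satisfies $\mathfrak b\cdot(R^{\ot r}\ot I)=V_{r+1}=0$. So it lies in the kernel of $R^{\ot r}\ot R\to R^{\ot r}\ot I\ot I^*$, which is $R^{\ot r}\ot\Ann(I)$. Hence the image of $\mathfrak b$ in $R^{\ot r}\ot\bar R$ is zero, where $\bar R=R/(I+\Ann(I))$.

On the other hand, $\ker(m)$ contains $x\ot1-1\ot x$ for $x\in I$, so its image in $R\ot\bar R$ contains the ideal $I\ot\bar R$. The latter is idempotent, so the image of $J$ contains it as well. Therefore the image of $\mathfrak b$ contains $(V_r\cdot I^{\ot r})\ot\bar R=V_r\ot\bar R$. As $V_r\neq0$, we conclude that $\bar R=0$.

For the last assertion, put $1,\dots,r$ in different blocks and distribute the other elements among them. This gives $\Bell(n)\geq r^{n-r}$, and $r=\lceil n/2\rceil$ yields $\log\Bell(n)\geq(\frac12-o(1))\,n\log n$.
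\end{proof}

\begin{oss}\label{ultra}
Some categories of faster growth also have the Nakayama property. Suppose that $\Cc$ has a faithful exact symmetric monoidal functor to an ultraproduct of categories of finite-dimensional vector spaces. Such a functor preserves products, sums and annihilators of ideals. The equality $R=I+\Ann(I)$ can therefore be checked in the factors of the ultraproduct, where it is the classical Nakayama lemma. This applies to Deligne's categories $\mathrm{Rep}(S_t)$ and $\mathrm{Rep}(GL_t)$ for $t\in\mathbb C\setminus\mathbb Z$, which embed in ultraproducts of categories of finite-dimensional representations \cite{Del,Har}.
\end{oss}

\section{Regularity of $\Hc(\Mm)$}\label{reg}

In this section we assume that $\Mm$ has characteristic functions.

\subsection{Faithful flatness}
Let $K$ be a Hopf subalgebra of $A$ and let $\pi:A\to Q:=A/AK^+$ be the projection. It is the coequalizer of the coalgebra maps $m,\Id\ot\epsilon:A\ot K\to A$, so $Q$ is a quotient left $A$-module coalgebra of $A$. Let $\Hh$ be the abelian category of \emph{relative Hopf modules}: its objects are the right $K$-modules and $A$-comodules $N$ with $\rho(xk)=x_0k_1\ot x_1k_2$.

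For a right $K$-module $N$, let $H_i(N)$ be the homology of the bar complex
\[
\cdots\to N\ot K\ot K\to N\ot K\to N
\]
with coefficients in the trivial module $\one$. Thus $H_0(N)=N/NK^+$. Short exact sequences give long exact sequences, and $H_i$ commutes with directed unions and with $V\ot-$. Moreover $H_0(V\ot K)=V$ and $H_i(V\ot K)=0$ for $i>0$. If $N$ is in $\Hh$, then $x_0k_1\ot\pi(x_1k_2)=x_0k\ot\pi(x_1)$, so the $Q$-coaction commutes with the $K$-action. In this case the bar complex consists of $Q$-comodules, and each $H_i(N)$ is a $Q$-comodule.

\begin{lem}\label{local}
Let $N$ be in $\Hh$. Then $\Gamma_KN$ is a subobject of $N$ in $\Hh$ and $H_i(\Gamma_KN)=0$ for $i>0$. If $H_0(\Gamma_KN)=0$, then $\Gamma_KN=0$.
\end{lem}

\begin{proof}
Since $K$ is a subalgebra, $\Gamma^1_KN=\rho^{-1}(N\ot K)$ is a $K$-submodule, and it is a Hopf module over $K$. By \eqref{layers} and induction, every $\Gamma_K^nN$ is in $\Hh$ and $\Gamma^{n+1}_KN/\Gamma^n_KN$ is a Hopf module over $K$, so it has the form $V_n\ot K$. The long exact sequences show that $H_i(\Gamma^n_KN)=0$ for $i>0$ and that $H_0(\Gamma^n_KN)\to H_0(\Gamma^{n+1}_KN)$ is injective. Passing to the union, we get the first claim and an injection $V_0\to H_0(\Gamma_KN)$. If $V_0=0$, then $\Gamma^1_KN=0$ and so $\Gamma_KN=0$.
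\end{proof}

To pass from $\Gamma_KN$ to $N$ we translate $N$ by the universal point of $A$.

\begin{prop}\label{exact}
The functor $H_0$ is exact on $\Hh$, and $H_0(N)=0$ implies $N=0$.
\end{prop}

\begin{proof}
Let $e$ be the characteristic function of $K\subseteq A$, and let $d=m\circ(S\ot\Id):A\ot A\to A$, so that $d(a,b)=a^{-1}b$ on points. Consider the two coalgebra maps $A\ot K\ot A\ot K\to A$ which send a point $(a,k,b,l)$ to $(ak)^{-1}(bl)$ and to $a^{-1}b$. They have the same pullback of $K$, so by Lemma \ref{natural}(2) they have the same composite with $e$. Hence $e\circ d$ kills $AK^+\ot A$ and $A\ot AK^+$, and
\[
e\circ d=e'\circ(\pi\ot\pi)\qquad\text{for some }e':Q\ot Q\to\one.
\]
From $d\circ\Delta=u\epsilon$ and $e\circ u=\Id_\one$ we get $e'\circ\Delta_Q=\epsilon_Q$. We claim that, for every $Q$-comodule $L$,
\begin{equation}\label{test}
\text{if $e'$ acts as zero on the $Q\ot Q$-comodule $A\ot L$, then $L=0$.}
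\end{equation}
Indeed, $e'$ then acts as zero on the quotient $Q\ot L$. But the equality $e'\circ\Delta_Q=\epsilon_Q$ shows that it acts as the identity on the image of the injective map $\rho:L\to Q\ot L$.

Given $N$ in $\Hh$, let $N'=A\ot N$ with the structure
\[
(a\ot x)k=a\ot xk,\qquad\rho(a\ot x)=a_1\ot x_0\ot S(a_2)x_1 .
\]
This is an object of $\Hh$. Its coaction is obtained from the $A\ot A$-coaction through $d$, so $e_{N'}$ is the action of $e'$ on the $Q\ot Q$-comodule $A\ot N$. In particular $e_{N'}$ is $K$-linear. By Lemma \ref{natural}(1) it is an idempotent with image $\Gamma_KN'$. It therefore induces on $H_i(N')=A\ot H_i(N)$ an idempotent with image $H_i(\Gamma_KN')$, and this idempotent is again the action of $e'$.

For $i>0$ the image is zero by Lemma \ref{local}, so $H_i(N)=0$ by \eqref{test}. Thus $H_0$ is exact on $\Hh$. If $H_0(N)=0$, then $H_0(\Gamma_KN')=0$, so $\Gamma_KN'=0$ by Lemma \ref{local}. This means that $e'$ acts as zero on $A\ot N$, and $N=0$ by \eqref{test}.
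\end{proof}

It follows that $H_0$ reflects exactness and isomorphisms in $\Hh$.

\begin{thm}\label{flat}
Let $K$ be a Hopf subalgebra of $A$ and $Q=A/AK^+$.
\begin{enumerate}
\item $A$ is faithfully flat as a left and as a right $K$-module.
\item $A$ is faithfully coflat over $Q$, and $\Id\ot\epsilon:L\cotimes_QA\to L$ is surjective for every $Q$-comodule $L$.
\item $K=A^{\mathrm{co}Q}:=\one\cotimes_QA$, where $\one$ is a $Q$-comodule through $\pi u$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For a right $K$-module $Y$, the object $Y\ot A$ is in $\Hh$, with the diagonal action and the coaction of $A$. The map $\Id\ot S$ induces a natural isomorphism $H_0(Y\ot A)\cong Y\ot_KA$. So $-\ot_KA$ is exact. If $Y\ot_KA=0$, then $Y\ot A=0$, and $Y=0$ because $\one$ is a direct summand of $A$. The antipode exchanges the two sides.

(2) By definition $L\cotimes_QA$ is the kernel of a map $L\ot A\to L\ot Q\ot A$. This is a morphism in $\Hh$ when the action and the coaction are taken on the last factor. Since $H_0$ is exact and $H_0(V\ot A)=V\ot Q$, we obtain natural isomorphisms
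\[
H_0(L\cotimes_QA)\cong L\cotimes_QQ\cong L.
\]
As $H_0$ reflects exactness, $-\cotimes_QA$ is exact, and it is clearly faithful. The map $\Id\ot\epsilon$ is identified with the projection onto $H_0(L\cotimes_QA)$.

(3) We have an inclusion $K\subseteq\one\cotimes_QA$ in $\Hh$. The counit identifies $H_0$ of both sides with $\one$, so the inclusion is an isomorphism.
\end{proof}

\subsection{Generalized Newman's theorem}
Let $p:A\to Q$ be any quotient left $A$-module coalgebra. The group $A(T)$ acts on $Q(T)$, and the points of $A^{\mathrm{co}Q}=\one\cotimes_QA$ form the stabilizer of $p(1)$. Hence $A^{\mathrm{co}Q}$ is a Hopf subalgebra, and for $a,b\in A(T)$ we have
\begin{equation}\label{cosets}
p(a)=p(b)\iff a^{-1}b\in A^{\mathrm{co}Q}(T).
\end{equation}

\begin{thm}\label{newman}
The maps $K\mapsto A/AK^+$ and $Q\mapsto A^{\mathrm{co}Q}$ are inverse bijections between the Hopf subalgebras of $A$ and the quotient left $A$-module coalgebras of $A$.
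\end{thm}

\begin{proof}
One composite is the identity by Theorem \ref{flat}(3). For the other, let $p:A\to Q'$ be a quotient left $A$-module coalgebra, and put $K=A^{\mathrm{co}Q'}$ and $Q=A/AK^+$. Since $p$ is $A$-linear and kills $K^+$, it induces a surjective coalgebra map $q:Q\to Q'$. By \eqref{cosets} and Theorem \ref{flat}(3), the subcoalgebras $A\cotimes_QA$ and $A\cotimes_{Q'}A$ of $A\ot A$ have the same points, so they are equal. Consider the inclusion
\[
\iota:A\cong Q\cotimes_QA\longrightarrow Q\cotimes_{Q'}A,
\]
which is colinear for the $Q$-coaction on the first factor. We have just shown that $A\cotimes_Q\iota$ is an isomorphism. By faithful coflatness, $\iota$ is an isomorphism. The map $q\cotimes_{Q'}A:Q\cotimes_{Q'}A\to A$ is a retraction of $\iota$, so it is an isomorphism too, and its kernel $\ker(q)\cotimes_{Q'}A$ vanishes. Lemma \ref{support}, applied to $p$, gives $\ker(q)=0$.
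\end{proof}

\begin{prop}\label{regular}
The category $\Hc(\Mm)$ is regular. Its regular epimorphisms are the surjective morphisms and its monomorphisms are the injective morphisms.
\end{prop}

\begin{proof}
Let $f:A\to B$ be surjective. By Theorem \ref{newman}, $B\cong A/A\,\Hker(f)^+$. So $f$ is the cokernel of its kernel, and it is a regular epimorphism. Factoring an arbitrary morphism through its image in $\Mm$, we write it as a regular epimorphism followed by an injective morphism. The two descriptions follow, since a morphism which is both a regular epimorphism and a monomorphism is invertible. Finally, the pullback of a surjective $f$ along $C\to B$ is $\Id\ot\epsilon:C\cotimes_BA\to C$, which is surjective by Theorem \ref{flat}(2).
\end{proof}

\section{Semi-abelian condition for $\Hc(\Mm)$}\label{semi}

\begin{thm}\label{general}
If $\Mm$ has characteristic functions, then $\Hc(\Mm)$ is semi-abelian.
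\end{thm}

\begin{proof}
By Section \ref{lim} and Proposition \ref{regular}, it remains to show that an equivalence relation $E$ on a Hopf algebra $A$ is a kernel pair. As monomorphisms are injective, $E$ is a Hopf subalgebra of $A\ot A$, and $E(T)$ is a congruence on the group $A(T)$ for each coalgebra $T$. Let $K$ be the pullback of $E$ along $u\ot\Id:A\to A\ot A$. Then $K(T)$ is a normal subgroup of $A(T)$ and $E(T)=\{(a,b)\mid a^{-1}b\in K(T)\}$.

The rule $(a,k)\mapsto(aka^{-1},a)$ on points defines an isomorphism $A\ot K\to K\ot A$. It identifies $m-\Id\ot\epsilon$ with $m-\epsilon\ot\Id$, and taking images gives $AK^+=K^+A$. Thus the coideal $AK^+$ is a two-sided ideal stable under the antipode, and $\pi:A\to A/AK^+$ is a morphism of Hopf algebras. By Theorem \ref{flat}(3) and \eqref{cosets}, its kernel pair has the same points as $E$.
\end{proof}

Combining this with Propositions \ref{nakchar} and \ref{bell}, we reach our main result.

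\begin{thm}\label{main}
Let $\Cc$ be a symmetric tensor category over any field. Assume that $\Cc$ satisfies \eqref{growth}, for instance that it has moderate growth, or more generally that it has the Nakayama property. Then $\Hc(\Ind\Cc)$ is semi-abelian, and Theorems \ref{flat} and \ref{newman} hold for all cocommutative Hopf algebras in $\Ind\Cc$.
\end{thm}

\subsection{Some consequences}
For a finite-dimensional $G$-graded vector space $V$ we have $\ell(V^{\ot n})=(\dim V)^n$, and the same holds for a finite-dimensional complex. Finite tensor categories have moderate growth. Together with Remark \ref{ultra}, this gives the following list, whose first item is the theorem of \cite{Sci} with both of its restrictions removed.

\begin{cor}
The following categories are semi-abelian:
\begin{enumerate}
\item cocommutative color Hopf algebras, for every abelian group $G$, every commutation factor and every field;
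\item cocommutative differential graded Hopf algebras over any field;
\item $\Hc(\Ind\Cc)$ for every finite symmetric tensor category $\Cc$, in particular for $\mathrm{Ver}_{p^n}$ and every prime $p$;
\item $\Hc(\Ind\Cc)$ for $\Cc=\mathrm{Rep}(S_t)$ and $\Cc=\mathrm{Rep}(GL_t)$, where $t\in\mathbb C\setminus\mathbb Z$.
\end{enumerate}
\end{cor}

The further properties obtained in \cite{Sci} carry over by the same general results.

\begin{cor}
If $\Mm$ has characteristic functions, then $\Hc(\Mm)$ is action representable and locally algebraically cartesian closed. Its abelian objects are the commutative Hopf algebras, and they form an abelian category.
\end{cor}

\begin{proof}
Since $\Mm$ is locally presentable and monoidal closed, $\Co(\Mm)$ is cartesian closed \cite[Proposition 3.2]{Por}. The category of internal groups in a cartesian closed category with finite limits is locally algebraically cartesian closed \cite[Proposition 5.3]{Gray}, and it is action representable when it is semi-abelian \cite[Theorem 4.4]{BJK}. By the Eckmann--Hilton argument, the internal abelian groups in $\Hc(\Mm)$ are the commutative Hopf algebras. Internal abelian groups in an exact category form an abelian category.
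\end{proof}

\section{Failure of the semi-abelian condition}\label{counter}

In this section $\Cc$ is an arbitrary symmetric tensor category and $\Mm=\Ind\Cc$. We first show how a coalgebra map which misses a point can prevent $\Hc(\Mm)$ from being regular. Then we construct such a map.

\subsection{Hopf algebras generated by involutions}
For a coalgebra $C$, the tensor algebra $\bigoplus_nC^{\ot n}$ is a cocommutative bialgebra in which each $C^{\ot n}$ is a subcoalgebra. Let $W(C)$ be its quotient by the relation $c_1c_2=\epsilon(c)1$. This relation identifies two coalgebra maps defined on $C$, so $W(C)$ is a bialgebra. Reversal of words is an antipode. Morphisms $W(C)\to H$ in $\Hc(\Mm)$ correspond to the points $x\in H(C)$ with $x^2=1$. Hence $W$ is left adjoint to the functor sending $H$ to the subcoalgebra defined by $x^2=1$. In particular $W$ preserves regular epimorphisms.

Let $w_n:C^{\ot n}\to W(C)$ be the canonical coalgebra map and let $W_n=\sum_{r\leq n}\im(w_r)$, with $W_{-1}=0$. Consider the subcoalgebras of $C^{\ot n}$
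\[
D_{n,i}=C^{\ot(i-1)}\ot\Delta(C)\ot C^{\ot(n-i-1)},\qquad D_n=\sum_{i=1}^{n-1}D_{n,i},
\]
so that $D_0=0$ and $D_1=0$. The following lemma replaces the normal form of reduced words. Its proof is a variant of the Magnus expansion.

\begin{lem}\label{words}
Let $C$ be a coalgebra.
\begin{enumerate}
\item $w_n^{-1}(W_{n-1})=D_n$ for all $n\geq0$.
\item If $Z\subseteq W(C)$ is a nonzero subcoalgebra, then $w_n^*Z\neq0$ for some $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The defining relation gives $w_n(D_n)\subseteq W_{n-1}$. For the converse, let $E=\bigoplus_nE_n$, with $E_n=C^{\ot n}/D_n$, be the graded algebra generated by $C$ with the relation $c_1c_2=0$. Form the skew group algebra $E\oplus Es$, where $s^2=1$ and $sx=(-1)^nxs$ for $x\in E_n$. The map $\varphi(c)=(\epsilon(c)+c)s$ satisfies
\[
\varphi(c_1)\varphi(c_2)=(\epsilon(c_1)+c_1)(\epsilon(c_2)-c_2)=\epsilon(c)1,
\]
so it extends to an algebra map $W(C)\to E\oplus Es$. Let $\theta_n:W(C)\to E_n$ be its component in $E_ns^n$. Then $\theta_n$ kills $W_{n-1}$, while $\theta_n\circ w_n$ is, up to sign, the projection $C^{\ot n}\to E_n$. This proves (1).

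(2) Take the least $n$ with $Z\cap W_n\neq0$. By (1), the $W(C)$-comodule $Z\cap W_n$ embeds in $W_n/W_{n-1}\cong C^{\ot n}/D_n=:L$. So $L\cotimes_{W(C)}Z\neq0$. But $L$ is a $C^{\ot n}$-comodule, and $L\cotimes_{W(C)}Z=L\cotimes_{C^{\ot n}}w_n^*Z$.
\end{proof}

\begin{prop}\label{criterion}
Let $X$ and $Y$ be coalgebras in $\Cc$ and let $g:Y\to X$ be a composite of regular epimorphisms of $\Co(\Mm)$. Suppose that there is a point $x_0:\one\to X$ with $Y\cotimes_X\one=0$. Then $\Hc(\Mm)$ is not regular.
\end{prop}

\begin{proof}
Suppose that it is regular. Then $W(g)$ is a regular epimorphism, and so is its pullback $P\to W(\one)$ along $W(x_0)$. Now $W(\one)=\one\oplus\one$ is the group algebra of $\mathbb Z_2$, and $P$ is the direct sum of the fibers over the two group elements. The fiber $Z$ over the generator is nonzero, since otherwise $P\to W(\one)$ would factor through the trivial Hopf subalgebra. This $Z$ is the subcoalgebra of $W(Y)$ whose points are sent to $x_0$ by $W(g)$.

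By Lemma \ref{words}(2) there are a nonzero coalgebra $T$ in $\Cc$ and points $y_1,\dots,y_n\in Y(T)$ such that
\begin{equation}\label{word}
g(y_1)\cdots g(y_n)=x_0\qquad\text{in the group }W(X)(T).
\end{equation}
Replacing $T$ by a minimal nonzero subcoalgebra, we may assume that the algebra $T^*$ is simple. For this $T$, choose a relation \eqref{word} with $n$ least. We use Lemma \ref{words}(1) for the coalgebra $X$.

We have $n\neq0$, because $w_1^{-1}(W_0)=0$. If $n=1$, then $g(y_1)=x_0$ in $X(T)$ because $w_1$ is injective, and this contradicts $Y\cotimes_X\one=0$. So $n\geq2$. The point $(g(y_1),\dots,g(y_n)):T\to X^{\ot n}$ is sent by $w_n$ into $W_1\subseteq W_{n-1}$, hence it lands in $D_n$. Dually, the algebra map $(X^*)^{\ot n}\to T^*$ kills the intersection of the ideals $D_{n,i}^\perp$, and therefore their product. It must kill one of them: otherwise each would generate the unit ideal of the simple algebra $T^*$, and so would their product. Thus $g(y_i)=g(y_{i+1})$ for some $i$. These two factors cancel in \eqref{word}, against the minimality of $n$.
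\end{proof}

\begin{thm}\label{necessary}
Let $\Cc$ be a semisimple symmetric tensor category. If $\Hc(\Ind\Cc)$ is regular, then every subalgebra of a simple commutative algebra in $\Cc$ is simple.
\end{thm}

\begin{proof}
Let $F$ be a simple commutative algebra in $\Cc$ with a subalgebra which is not simple. Then there are nonzero subobjects $I\subseteq F$ which are closed under multiplication and do not contain the unit. Choose a minimal one and let $R=\one\oplus I\subseteq F$. By minimality, the only nonzero ideal of $R$ contained in $I$ is $I$. Since $F$ is simple, $IF=F$.

By semisimplicity there is $z:\one\to I\ot F$ with $m(z)=1$. In the finite-dimensional commutative $\Bbbk$-algebra $\Hom(\one,R\ot F)$, a high power $z^r$ generates the same ideal as an idempotent $\xi$. Then
\begin{equation}\label{xi}
\xi\in\Hom(\one,I\ot F),\qquad\xi^2=\xi,\qquad m(\xi)=1,
\end{equation}
where the last equality follows from $\xi z^r=z^r$. Let $P=\xi(R\ot F)=\xi(I\ot F)$, a commutative algebra with unit $\xi$. The algebra map $R\to P$, $x\mapsto\xi(x\ot1)$, is injective, since its composite with $m$ is the inclusion of $R$ in $F$. We regard $R$ as a subalgebra of $P$. Then $IP=P$.

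Let $R'$ be the equalizer of the two algebra maps $P\rightrightarrows P\ot_RP$, so that $R\subseteq R'\subseteq P$. We claim that $I$ is an ideal of $R'$. The inclusion $P\subseteq I\ot F$ gives by contraction an $R$-linear map $\lambda:P\ot F^*\to I$. Its image is a nonzero ideal of $R$, so $\lambda$ is surjective. For $x\in R'$ and $p\in P$ we have $p\ot x=px\ot1$ in $P\ot_RP$. Applying $\lambda$ to the first factor and to $\psi\in F^*$, we get
\[
\lambda(p\ot\psi)\,x=\lambda(px\ot\psi).
\]
Hence $IR'\subseteq I$, as claimed.

The algebra $B=R'/I$ is nonzero, and $(B\ot\one)\cap(\one\ot B)=\one\ot\one$ by exactness of $\ot$. So the equalizer of the two algebra maps $R'\rightrightarrows B\ot B$ is the preimage of $\one\subseteq B$, which is $R$. By duality, $P^*\to(R')^*$ and $(R')^*\to R^*$ are regular epimorphisms of coalgebras. Let $x_0:\one\to R^*$ be dual to $R\to R/I=\one$. Then $P^*\cotimes_{R^*}\one=(P/IP)^*=0$, and $\Hc(\Ind\Cc)$ is not regular by Proposition \ref{criterion}.
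\end{proof}

\subsection{The Delannoy category}
Let $\mathbb G$ be the group of order-preserving bijections of $\RR$, and let $\RR^{(n)}$ be the set of strictly increasing $n$-tuples. For every field $\Bbbk$, the Delannoy category $\Dd$ is a semisimple symmetric tensor category. We use the following facts from \cite{HSS}, which builds on \cite{HS}.
\begin{enumerate}
\item[(a)] A finite union $\Omega$ of $\mathbb G$-sets $\RR^{(n)}$ defines a commutative algebra $\Sch(\Omega)$ in $\Dd$, its Schwartz space. This is contravariant in $\Omega$, and it turns disjoint unions into direct products and products into tensor products. The algebra $\Hom(\one,\Sch(\Omega))$ consists of the $\mathbb G$-invariant functions $\Omega\to\Bbbk$.
\item[(b)] There is a morphism $\int:\Sch(\Omega)\to\one$ such that $\int\circ\,m$ is a self-duality, with coevaluation the indicator function of the diagonal. Every object of $\Dd$ is a direct summand of some $\Sch(\Omega)$.
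\item[(c)] The simple objects $L_\mu$ are indexed by the words $\mu$ in the letters $\bullet,\circ$, and $\Sch(\RR^{(n)})$ has length $3^n$. Moreover
\[
\Sch(\RR)=\one\oplus L_\bullet\oplus L_\circ,\qquad L_\bullet\ot L_\bullet\cong L_\bullet\oplus L_{\bullet\bullet}^{\oplus2}.
\]
\end{enumerate}

Put $F=\Sch(\RR)$ and $R=\one\oplus L_\bullet$. The algebra $F$ is simple. Indeed, by (b) the map $\int$ is nonzero on every nonzero ideal, so such an ideal contains a copy of $\one$, which must be the unit. By (c) the multiplication of $F$ maps $L_\bullet\ot L_\bullet$ into $L_\bullet$. So $R$ is a subalgebra of $F$ with the nonzero proper ideal $L_\bullet$. We claim no novelty for these observations. See \cite{ES} for the simple commutative algebras in $\Dd$, and \cite{CS} for the existence of semisimple commutative algebras which are not products of simple ones.

\begin{thm}\label{delannoy}
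Over any field, the category $\Hc(\Ind\Dd)$ is not regular, hence not semi-abelian. Every object $V$ of $\Dd$ satisfies $\ell(V^{\ot n})\leq n^{cn}$ for some constant $c$ and all $n\geq2$.
\end{thm}

\begin{proof}
The first statement follows from Theorem \ref{necessary} applied to $R\subseteq F$. The $\mathbb G$-set $\RR^n$ has at most $n^n$ orbits, each of the form $\RR^{(r)}$ with $r\leq n$. So $\ell(F^{\ot n})\leq(3n)^n$ by (a) and (c). By (b), $V$ is a direct summand of $(F^{\ot d})^{\oplus a}$ for some $a,d\geq1$, and then $\ell(V^{\ot n})\leq a^n(3dn)^{dn}$.
\end{proof}

The statement on abelian objects fails in $\Dd$ as well.

\begin{prop}\label{takeuchi}
The commutative and cocommutative Hopf algebras in $\Ind\Dd$ do not form an abelian category.
\end{prop}

\begin{proof}
For a possibly infinite disjoint union $\Omega$ of $\mathbb G$-sets $\RR^{(n)}$, let $[\Omega]$ be the direct sum of the coalgebras $\Sch(O)^*$ over the orbits $O$. By (a), this functor preserves finite products. The finite subsets of $\RR$ form an abelian group under symmetric difference, so $A=\bigoplus_{n\geq0}[\RR^{(n)}]$ is a commutative Hopf algebra. Let $g:Y=[\RR]\to X=R^*$ be dual to $R\subseteq F$, and let $B$ be the largest commutative quotient of $W(X)$. Define a coalgebra map $h:A\to B$ on the points of $[\RR^{(n)}]$ by
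\[
h(y_1,\dots,y_n)=g(y_1)\cdots g(y_n).
\]
The $g(y_i)$ are commuting involutions, so $h$ is multiplicative on each orbit of pairs of finite subsets. Thus it is a morphism of Hopf algebras. It is surjective because $g$ is surjective, and it is not injective because $g$ is not injective. It now suffices to show that $\Hker(h)=\one$, since in an abelian category an epimorphism with zero kernel is invertible.

Take $\xi$ as in \eqref{xi}, with $I=L_\bullet$. It is a $\mathbb G$-invariant function $\RR^2\to\{0,1\}$ which equals $1$ on the diagonal. It is neither the constant $1$ nor the indicator function of the diagonal, as these do not factor through $L_\bullet\ot F$. So it is the indicator function of $x\leq y$ or of $x\geq y$. We treat the first case. In the second, one uses $y_n$ in place of $y_1$ below.

The idempotent $\xi$ is a coalgebra map $X\ot Y\to\Bbbk\mathbb Z_2$. By cartesian closedness it corresponds to a map from $X$ to the exponential $(\Bbbk\mathbb Z_2)^Y$. The latter is a commutative Hopf algebra in which every point has square $1$, so this map extends to a morphism $B\to(\Bbbk\mathbb Z_2)^Y$. Hence each $y\in Y(T)$ gives a group homomorphism $B(T)\to(\Bbbk\mathbb Z_2)(T)$ which sends $g(y')$ to $\xi(y',y)$. Let $(y_1,\dots,y_n)\in[\RR^{(n)}](T)$, with $n\geq1$ and $T\neq0$, and take $y=y_1$. Then $g(y_1)$ is sent to the generator of $\mathbb Z_2$, and every other $g(y_i)$ is sent to the identity. So $h(y_1,\dots,y_n)\neq1$. Therefore the subcoalgebra $\Hker(h)$ meets no summand $[\RR^{(n)}]$ with $n\geq1$. As it is the direct sum of its intersections with the summands, $\Hker(h)=\one$.
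\end{proof}

\begin{oss}
Theorems \ref{main} and \ref{delannoy} locate the exact order of growth below which the semi-abelian condition is guaranteed. They do not characterize the categories in which it holds, and by Remark \ref{ultra} fast growth alone is no obstruction. The Nakayama property is sufficient, and in the semisimple case the condition of Theorem \ref{necessary} is necessary. We do not know whether the Nakayama property is itself necessary.
\end{oss}

\begin{thebibliography}{99}

\bibitem{BEO}
D. Benson, P. Etingof, V. Ostrik,
\emph{New incompressible symmetric tensor categories in positive characteristic}.
Duke Math. J. 172 (2023), 105--200.

\bibitem{BD}
Yu. Bespalov, B. Drabant,
\emph{Hopf (bi-)modules and crossed modules in braided monoidal categories}.
J. Pure Appl. Algebra 123 (1998), 105--129.

\bibitem{BB}
F. Borceux, D. Bourn,
\emph{Mal'cev, protomodular, homological and semi-abelian categories}.
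Mathematics and its Applications, 566. Kluwer, Dordrecht, 2004.

\bibitem{BJK}
F. Borceux, G. Janelidze, G. M. Kelly,
\emph{Internal object actions}.
Comment. Math. Univ. Carolin. 46 (2005), 235--255.

\bibitem{BG}
D. Bourn, M. Gran,
\emph{Regular, protomodular, and abelian categories}.
Categorical foundations, 165--211, Encyclopedia Math. Appl., 97. Cambridge Univ. Press, 2004.

\bibitem{CS}
K. Coulembier, A. Sherman,
\emph{Absolutely flat algebras in tensor categories}.
arXiv:2608.13137.

\bibitem{Del}
P. Deligne,
\emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel}.
Algebraic groups and homogeneous spaces, 209--273, Tata Inst. Fund. Res., Mumbai, 2007.

\bibitem{EGNO}
P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik,
\emph{Tensor categories}.
Mathematical Surveys and Monographs, 205. Amer. Math. Soc., 2015.

\bibitem{ES}
P. Etingof, A. Snowden,
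\emph{Classification of simple commutative algebras in the Delannoy category}.
arXiv:2511.18218.

\bibitem{For}
D. Forsman,
\emph{On the semi-abelianness of affine group schemes}.
arXiv:2602.21060.

\bibitem{GKV}
M. Gran, G. Kadjo, J. Vercruysse,
\emph{A torsion theory in the category of cocommutative Hopf algebras}.
Appl. Categ. Structures 24 (2016), 269--282.

\bibitem{GSV}
M. Gran, F. Sterck, J. Vercruysse,
\emph{A semi-abelian extension of a theorem by Takeuchi}.
J. Pure Appl. Algebra 223 (2019), 4171--4190.

\bibitem{Gray}
J. R. A. Gray,
\emph{Algebraic exponentiation in general categories}.
Appl. Categ. Structures 20 (2012), 543--567.

\bibitem{Har}
N. Harman,
\emph{Deligne categories as limits in rank and characteristic}.
arXiv:1601.03426.

\bibitem{HS}
N. Harman, A. Snowden,
\emph{Oligomorphic groups and tensor categories}.
arXiv:2204.04526.

\bibitem{HSS}
N. Harman, A. Snowden, N. Snyder,
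\emph{The Delannoy category}.
Duke Math. J. 173 (2024); arXiv:2211.15392.

\bibitem{JMT}
G. Janelidze, L. M\'arki, W. Tholen,
\emph{Semi-abelian categories}.
J. Pure Appl. Algebra 168 (2002), 367--386.

\bibitem{Mas}
A. Masuoka,
\emph{The fundamental correspondences in super affine groups and super formal groups}.
J. Pure Appl. Algebra 202 (2005), 284--312.

\bibitem{New}
K. Newman,
\emph{A correspondence between bi-ideals and sub-Hopf algebras in cocommutative Hopf algebras}.
J. Algebra 36 (1975), 1--15.

\bibitem{Por}
H.-E. Porst,
\emph{On categories of monoids, comonoids, and bimonoids}.
Quaest. Math. 31 (2008), 127--139.

\bibitem{Sci}
A. Sciandra,
\emph{Semi-abelian condition for color Hopf algebras}.
arXiv:2305.04659.

\bibitem{SZ}
A. Sciandra, Z. Zuo,
\emph{On the semi-abelianness of cocommutative Hopf monoids}.
arXiv:2603.22200.

\bibitem{Tak72}
M. Takeuchi,
\emph{A correspondence between Hopf ideals and sub-Hopf algebras}.
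Manuscripta Math. 7 (1972), 251--270.

\bibitem{Tak79}
M. Takeuchi,
\emph{Relative Hopf modules---equivalences and freeness criteria}.
J. Algebra 60 (1979), 452--471.

\end{thebibliography}
\end{document}
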